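\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}

\begin{frontmatter}

\title{Solvable transitive sets are diameter-Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Kriz{} proved that every finite Euclidean set with a transitive solvable group of isometries is Ramsey. We prove that every such set is diameter-Ramsey: for any number of colors, there is a Ramsey witness with exactly the same diameter as the set. The witness can also be placed on a sphere of any prescribed radius larger than the circumradius. Consequently, all regular polygons, and all regular polytopes except possibly the $120$-cell, are diameter-Ramsey. This includes the regular pentagon, which Frankl, Pach, Reiher, and R\"odl proposed as a candidate for a set whose witnesses must have unbounded diameter. The main tool is a tensor construction, indexed by events of equal probability, in which the desired copies attain the largest possible distance. We also find a new obstruction, which gives a Ramsey quadrilateral that satisfies the circumradius bound of Corsten and Frankl but is not diameter-Ramsey.
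\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Euclidean Ramsey theory asks which finite configurations appear monochromatically in every finite coloring of a Euclidean space of sufficiently high dimension. Such configurations are called \emph{Ramsey}. The subject began with the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS73}, who showed that every Ramsey set lies on a sphere. See \cite{Graham} for a survey and \cite{OpenAI} for a recent algebraic classification of Ramsey sets.

Let $[n]:=\{1,\dots,n\}$. For finite Euclidean sets $A$ and $R$, the notation $R\to(A)_q$ means that every $q$-coloring of $R$ has a monochromatic subset congruent to $A$. We then call $R$ a \emph{witness}. The set $A$ is \emph{diameter-Ramsey} if for every $q$ it has a witness $R$ with
\[
\diam(R)=\diam(A).
\]

All sets $A$ in this paper are finite and have at least two points. If $A$ lies on a sphere, then it lies on a unique sphere of its affine hull $\aff(A)$. The center and radius of this sphere are the \emph{circumcenter} and the \emph{circumradius} $\rho(A)$. We call $A$ \emph{solvable transitive} if some solvable group of isometries of $A$ acts transitively on it. A theorem of \Kriz{} \cite{Kriz} states that solvable transitive sets are Ramsey.

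Diameter-Ramsey sets were introduced by Frankl, Pach, Reiher, and R\"odl \cite{FPRR}, whose examples include bricks, acute and right triangles, and almost regular simplices. Corsten and Frankl \cite{CF} showed that
\begin{equation}\label{eq:CF}
\rho(A)\le \diam(A)/\sqrt2
\end{equation}
is necessary. Mao found diameter-Ramsey simplices that do not contain their circumcenters \cite{Mao1}, and then proved that every triangle with all angles below $135^\circ$ is diameter-Ramsey \cite{Mao2}. Much less was known about affinely dependent sets. Frankl, Pach, Reiher, and R\"odl called a Ramsey set \emph{diameter-unbounded} if the diameters of its witnesses must tend to infinity with $q$. They suggested the regular pentagon as a candidate.

\begin{question}[\cite{FPRR}]\label{q:pentagon}
Is the regular pentagon diameter-unbounded?
\end{question}

P\'alv\"olgyi \cite{Pal} recently proved that a solvable transitive set $A$ has witnesses on spheres of every radius larger than $\rho(A)$. This gives a negative answer to Question~\ref{q:pentagon}, with witnesses of diameter at most $2\rho(A)+\varepsilon$. For the pentagon, $2\rho(A)$ is about $1.05\diam(A)$. Even for centrally symmetric sets, where $2\rho(A)=\diam(A)$, the error $\varepsilon$ remains.

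In this paper we prove that \emph{every solvable transitive set is diameter-Ramsey} (Theorem~\ref{thm:main}). Our witnesses have diameter exactly $\diam(A)$, lie on a sphere of any prescribed radius larger than $\rho(A)$, and have minimum distance bounded below independently of $q$. Thus the result strengthens the theorem of \Kriz{} stated above and the theorem of P\'alv\"olgyi. The witnesses in \cite{FPRR,Mao1,Mao2} consist of vectors of length $\diam(A)/\sqrt2$ with nonnegative coordinates, and no set of that kind contains a regular pentagon of the required size (Example~\ref{ex:pentagon}). We also show that \eqref{eq:CF} is not sufficient for a Ramsey set to be diameter-Ramsey (Corollary~\ref{cor:quad}).

We follow \Kriz's scheme of merging the classes of an equivalence relation one at a time. As in \cite{Pal}, each step uses $p$ sets that almost partition a ground set. The difficulty is that the copies found in this way are constant on the uncovered part, so other pairs of points of the witness can be slightly farther apart than any two points of the copy. Our main observation is that a tensor product removes these pairs. Each point of the witness has one tensor factor for each event in a family of events of probability $(1-\varepsilon)/p$. Changing at most $p$ factors leaves a set of probability at least $\varepsilon$ untouched. Changing more than $p$ factors forces a substantial overlap, on which inner products multiply and move towards zero. Hence the largest distance is attained on $p$ disjoint events, which is where the monochromatic copies lie. The proof uses no Ramsey-type result other than Ramsey's theorem, and no topology.

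\section{Basic lemmas}\label{sec:basic}

In this section and the next, $X$ is a fixed finite set of unit vectors such that
\[
\min_{x,y\in X}\ip xy=-t,\qquad 0<t<1 .
\]
Thus $\diam(X)^2=2(1+t)$. A \emph{symmetry} of $X$ is a permutation of $X$ that preserves inner products.

Let $0<\kappa\le1$. A \emph{$\kappa$-copy} of $X$ is a map $\varphi$ from $X$ to the unit vectors of a Euclidean space such that
\[
\ip{\varphi(x)}{\varphi(y)}=1-\kappa+\kappa\ip xy\qquad(x,y\in X).
\]
Equivalently, $\varphi$ multiplies all distances by $\sqrt\kappa$. The smallest inner product in a $\kappa$-copy is $-s(\kappa)$, where
\[
s(\kappa):=\kappa(1+t)-1\le t.
\]
For $t\le\theta<1$, a \emph{$(\kappa,\theta)$-host} is a finite set $R$ of unit vectors such that
\begin{equation}\label{eq:host}
-s(\kappa)\le\ip uv\le\theta\qquad(u,v\in R,\ u\ne v).
\end{equation}
The lower bound says precisely that $\diam(R)\le\sqrt\kappa\,\diam(X)$. The upper bound keeps distinct points apart.

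An equivalence relation $E$ on $X$ is \emph{$(\kappa,\theta)$-admissible} if for every positive integer $q$ there is a $(\kappa,\theta)$-host $R$ with the following property: for every $q$-coloring $\chi$ of $R$, there is a $\kappa$-copy $\varphi:X\to R$ such that $\chi\circ\varphi$ is constant on each class of $E$. We call $E$ \emph{admissible} if there is a single $\theta\in[t,1)$ such that
\[
\sup\{\kappa: E\text{ is $(\kappa,\theta)$-admissible}\}=1 .
\]
Note that $\kappa$ and $\theta$ do not depend on $q$. The equality relation is admissible, since we may take $\kappa=1$ and $R=X$.

The first lemma is the usual product argument \cite{EGMRSS73,Kriz}. For a finite set $V$, two words $w,w'\in X^V$ are \emph{$E$-equivalent} if $w_v\mathrel{E}w'_v$ for all $v\in V$.

\begin{lemma}\label{lem:product}
Let $E$ be $(\kappa,\theta)$-admissible, let $V$ be a nonempty finite set, and let $q\ge1$. Then there are $(\kappa,\theta)$-hosts $R_v$, $v\in V$, with the following property. For every $q$-coloring $\chi$ of $\prod_{v\in V}R_v$, there are $\kappa$-copies $\varphi_v:X\to R_v$ such that the coloring
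\[
w\longmapsto\chi\bigl((\varphi_v(w_v))_{v\in V}\bigr)\qquad(w\in X^V)
\]
gives the same color to $E$-equivalent words.
\end{lemma}

\begin{proof}
Let $V=[n]$ and use induction on $n$. The case $n=1$ is the definition. For $n\ge2$, choose $R_1,\dots,R_{n-1}$ by induction for $q^{|X|}$ colors, and put $P:=R_1\times\dots\times R_{n-1}$. Choose $R_n$ from the definition of admissibility for $q^{|P|}$ colors.

Given $\chi$, color each $y\in R_n$ by the function $\chi(\,\cdot\,,y)$ on $P$. This gives a $\kappa$-copy $\varphi_n$ such that the function $\chi(\,\cdot\,,\varphi_n(x))$ depends only on the $E$-class of $x$. Next color each $z\in P$ by the vector $\bigl(\chi(z,\varphi_n(x))\bigr)_{x\in X}$, and obtain $\varphi_1,\dots,\varphi_{n-1}$ by induction. These $n$ copies have the required property.
\end{proof}

The second lemma supplies the almost partitions. It is a finite form of Rokhlin's lemma, in the spirit of the almost bipartite graphs of Erd\H{o}s, Hajnal, and Szemer\'edi \cite{EHS}. Together with Ramsey's theorem, it plays the role that the Kneser-shift theorem plays in \cite{Pal}. Finite sets carry the uniform probability measure. Once an integer $m$ is fixed, the \emph{windows} of a set $K=\{k_1<\dots<k_\ell\}$ with $\ell\ge m$ are the sets
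\[
K^{(i)}:=\{k_{i+1},\dots,k_{i+m}\}\qquad(0\le i\le \ell-m).
\]

\begin{lemma}\label{lem:windows}
Let $p\ge2$ and $M\ge1$ be integers, and put
\[
m:=(M+1)p-1,\qquad \varepsilon:=\frac{p-1}{m}.
\]
For every $N\ge m$, there are a finite set $\Omega$ and events $B_v\subseteq\Omega$, indexed by $v\in\binom{[N]}m$, such that:
\begin{enumerate}
\item[\textup{(i)}] every $B_v$ has probability $(1-\varepsilon)/p$;
\item[\textup{(ii)}] for every $H\in\binom{[N]}{m+p-1}$, the events $B_{H^{(0)}},\dots,B_{H^{(p-1)}}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all permutations of $[N]$. For $v=\{v_1<\dots<v_m\}$, let $B_v$ consist of those $\omega\in\Omega$ whose minimum on $v$ is attained at one of
\[
v_p,\ v_{2p},\ \dots,\ v_{Mp}.
\]
Then $B_v$ has probability $M/m=(1-\varepsilon)/p$.

Let $H=\{h_1<\dots<h_{m+p-1}\}$, and suppose that $\omega\in B_{H^{(i)}}\cap B_{H^{(i')}}$. The minima of $\omega$ on these two windows are attained at $h_{i+j}$ and $h_{i'+j'}$, where $j,j'\in\{p,2p,\dots,Mp\}$. Both $i+j$ and $i'+j'$ lie between $p$ and $m$, and the elements $h_p,\dots,h_m$ belong to every window of $H$. Hence the two minima coincide, and $i+j=i'+j'$. Reducing modulo $p$ gives $i=i'$.
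\end{proof}

\section{A same-diameter merging criterion}\label{sec:criterion}

Let $(B_v)_{v\in V}$ be a finite family of events in a finite set $\Omega$. For each $v\in V$, let $R_v$ be a finite set of unit vectors in a Euclidean space. For $y=(y_v)\in\prod_{v\in V}R_v$, define
\begin{equation}\label{eq:Psi}
\Psi(y):=\frac1{\sqrt{|\Omega|}}\ \bigoplus_{\omega\in\Omega}\ \ \bigotimes_{v:\ \omega\in B_v}y_v .
\end{equation}
Here the direct sum is orthogonal, and an empty tensor product is $1\in\mathbb R$. Each $\Psi(y)$ is a unit vector in a finite-dimensional Euclidean space, and
\begin{equation}\label{eq:inner}
\ip{\Psi(y)}{\Psi(y')}=\frac1{|\Omega|}\sum_{\omega\in\Omega}\ \prod_{v:\ \omega\in B_v}\ip{y_v}{y'_v}.
\end{equation}

The following estimate is the key step. It does not depend on the number of events or on how they intersect.

\begin{proposition}\label{prop:tensor}
Let $p\ge2$ be an integer. Suppose that $t\le\theta<1$, $0<\kappa\le1$, and
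\begin{equation}\label{eq:small}
s(\kappa)\ge\frac t2,\qquad 0<\varepsilon\le\frac{t(1-\theta)}{8p^2}.
\end{equation}
Suppose that every $B_v$ has probability $(1-\varepsilon)/p$ and that every $R_v$ is a $(\kappa,\theta)$-host. Then $\Psi$ is injective and its image is a $(\kappa',\theta')$-host, where
\begin{equation}\label{eq:new}
\kappa':=(1-\varepsilon)\kappa,\qquad \theta':=1-\frac{1-\theta}{2p}.
\end{equation}
\end{proposition}

\begin{proof}
Write $s:=s(\kappa)$, so that $0<s\le t\le\theta\le\theta'<1$. Fix $y\ne y'$, and put
\[
F:=\{v\in V:y_v\ne y'_v\},\qquad \nu(\omega):=|\{v\in F:\omega\in B_v\}|.
\]
Let $\pi(\omega)$ be the product that appears in \eqref{eq:inner}. Its factors with $v\notin F$ equal $1$. By \eqref{eq:host}, its factors with $v\in F$ lie in $[-s,\theta]\subseteq[-\theta,\theta]$. Therefore
\begin{equation}\label{eq:cases}
\begin{aligned}
\pi(\omega)&=1&&\text{if }\nu(\omega)=0,\\
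-s\le\pi(\omega)&\le\theta&&\text{if }\nu(\omega)=1,\\
-s\theta\le\pi(\omega)&\le\theta&&\text{if }\nu(\omega)\ge2.
\end{aligned}
\end{equation}
For the last lower bound, note that a negative product has a negative factor, whose absolute value is at most $s$, and at least one further factor of absolute value at most $\theta$.

Since $F$ is nonempty, $\Pr(\nu\ge1)\ge(1-\varepsilon)/p\ge1/(2p)$. Hence
\[
\ip{\Psi(y)}{\Psi(y')}\le1-(1-\theta)\Pr(\nu\ge1)\le\theta'.
\]
In particular, $\Psi(y)\ne\Psi(y')$.

In the other direction, \eqref{eq:cases} gives
\[
\ip{\Psi(y)}{\Psi(y')}\ge-s+(1+s)\Pr(\nu=0)+s(1-\theta)\Pr(\nu\ge2).
\]
We have $-s(\kappa')=-s+(1+s)\varepsilon$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
(1+s)\Pr(\nu=0)+s(1-\theta)\Pr(\nu\ge2)\ge(1+s)\varepsilon.
\end{equation}

If $|F|\le p$, then the events $B_v$ with $v\in F$ cover a set of probability at most $1-\varepsilon$. Thus $\Pr(\nu=0)\ge\varepsilon$, and \eqref{eq:goal} holds.

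If $|F|\ge p+1$, choose $p+1$ elements of $F$. A point $\omega$ lies in at most one of the corresponding events when $\nu(\omega)\le1$, and in at most $p+1$ of them otherwise. Averaging over $\omega$ gives
\[
\frac{(p+1)(1-\varepsilon)}p\le1+p\Pr(\nu\ge2).
\]
By \eqref{eq:small}, we have $(p+1)\varepsilon\le1/2$, and so
\[
\Pr(\nu\ge2)\ge\frac{1-(p+1)\varepsilon}{p^2}\ge\frac1{2p^2}.
\]
Using \eqref{eq:small} once more, we obtain
\[
s(1-\theta)\Pr(\nu\ge2)\ge\frac{t(1-\theta)}{4p^2}\ge2\varepsilon\ge(1+s)\varepsilon.
\]
This proves \eqref{eq:goal} in the second case.
\end{proof}

We now combine Proposition~\ref{prop:tensor} with the cyclic-shift argument of \Kriz{} \cite{Kriz}. A symmetry $\sigma$ \emph{preserves} $E$ if it permutes the classes of $E$.

\begin{theorem}\label{thm:criterion}
Let $E$ be an admissible equivalence relation on $X$, and let $\sigma$ be a symmetry of $X$ that preserves $E$. Then the equivalence relation generated by $E$ and the pairs $(x,\sigma x)$, $x\in X$, is admissible.
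\end{theorem}

\begin{proof}
The classes of $E$ split into cycles under $\sigma$, and we have to merge the classes within each cycle. After one cycle has been merged, the resulting relation is still preserved by $\sigma$. It is therefore enough to merge a single cycle
\[
C_0,C_1,\dots,C_{p-1},\qquad \sigma C_j=C_{j+1},
\]
where $p\ge2$ and subscripts are read modulo $p$.

For $1\le r\le p$, let $E_r$ be obtained from $E$ by merging $C_0,\dots,C_{r-1}$. Then $E_1=E$ is admissible. We assume that $E_r$ is admissible for some $r<p$, and prove that $E_{r+1}$ is admissible.

Let $\theta$ be the constant in the definition of admissibility for $E_r$. Choose $\kappa$ such that $E_r$ is $(\kappa,\theta)$-admissible and $s(\kappa)\ge t/2$. Choose $M$ so large that the number $\varepsilon$ in Lemma~\ref{lem:windows} satisfies \eqref{eq:small}, and let $m$ be as in that lemma. Define $\kappa'$ and $\theta'$ by \eqref{eq:new}. These choices can make $\kappa'$ arbitrarily close to $1$, while $\theta'$ depends only on $\theta$ and $p$. Hence it suffices to show that $E_{r+1}$ is $(\kappa',\theta')$-admissible.

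Fix $q$, and put $\ell:=m+p-r-1$. By Ramsey's theorem, there is $N$ such that every $q$-coloring of $\binom{[N]}\ell$ is constant on $\binom H\ell$ for some $H\subseteq[N]$ of size $m+p-1$. Put $V:=\binom{[N]}m$. Take the events $B_v$ from Lemma~\ref{lem:windows}, and take the hosts $R_v$ from Lemma~\ref{lem:product}, applied to $E_r$, $V$, and $q$. By Proposition~\ref{prop:tensor},
\[
R:=\Psi\Bigl(\prod_{v\in V}R_v\Bigr)
\]
is a $(\kappa',\theta')$-host.

Let $\chi$ be a $q$-coloring of $R$. Lemma~\ref{lem:product}, applied to $\chi\circ\Psi$, gives $\kappa$-copies $\varphi_v:X\to R_v$. For $w\in X^V$, write
\[
\Phi(w):=\Psi\bigl((\varphi_v(w_v))_{v\in V}\bigr)\in R.
\]
Then
\begin{equation}\label{eq:insensitive}
\chi(\Phi(w))=\chi(\Phi(w'))\qquad\text{whenever $w$ and $w'$ are $E_r$-equivalent.}
\end{equation}

Fix $z\in C_0$. A set $K\in\binom{[N]}\ell$ has $p-r$ windows. Define $w^K\in X^V$ by
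\[
w^K_v:=
\begin{cases}
\sigma^{r+i}z,& v=K^{(i)},\quad 0\le i\le p-r-1,\\
z,&\text{otherwise},
\end{cases}
\]
and give $K$ the color $\chi(\Phi(w^K))$. By the choice of $N$, there is a set
\[
H=\{h_1<\dots<h_{m+p-1}\}\subseteq[N]
\]
all of whose $\ell$-subsets receive the same color $\gamma$. For $x\in X$, define $w(x)\in X^V$ by
\[
w(x)_v:=
\begin{cases}
\sigma^jx,& v=H^{(j)},\quad 0\le j\le p-1,\\
z,&\text{otherwise},
\end{cases}
\]
and put $\psi(x):=\Phi(w(x))$.

First we check that $\psi$ is a $\kappa'$-copy. The words $w(x)$ and $w(y)$ agree outside the $p$ windows of $H$. By Lemma~\ref{lem:windows}, the corresponding events are pairwise disjoint and have total probability $1-\varepsilon$. On the event $B_{H^{(j)}}$, the product in \eqref{eq:inner} equals
\[
\ip{\varphi_{H^{(j)}}(\sigma^jx)}{\varphi_{H^{(j)}}(\sigma^jy)}=1-\kappa+\kappa\ip xy.
\]
Outside these $p$ events it equals $1$. Thus
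\[
\ip{\psi(x)}{\psi(y)}=\varepsilon+(1-\varepsilon)\bigl(1-\kappa+\kappa\ip xy\bigr)=1-\kappa'+\kappa'\ip xy.
\]

Next we check the colors. If $x\mathrel Ey$, then $w(x)$ and $w(y)$ are $E$-equivalent, because $\sigma$ preserves $E$. Since $E\subseteq E_r$, it follows from \eqref{eq:insensitive} that $\chi\circ\psi$ is constant on every class of $E$.

Finally, let $x\in C_k$ with $0\le k\le r$. Then $\sigma^jx\in C_{k+j}$ for $0\le j\le p-1$. If $r-k\le j\le p-1-k$, this point is $E$-equivalent to $\sigma^{k+j}z$. For every other $j$, the residue of $k+j$ modulo $p$ lies in $\{0,\dots,r-1\}$, so $\sigma^jx$ is $E_r$-equivalent to $z$. The set
\[
K:=\{h_{r-k+1},\dots,h_{m+p-1-k}\}\subseteq H
\]
has $\ell$ elements, and its windows are $K^{(i)}=H^{(r-k+i)}$ for $0\le i\le p-r-1$. Hence $w(x)$ is $E_r$-equivalent to $w^K$, and \eqref{eq:insensitive} gives $\chi(\psi(x))=\gamma$.

Thus $\chi\circ\psi$ is constant on $C_0\cup\dots\cup C_r$. All other classes of $E_{r+1}$ are classes of $E$, so $E_{r+1}$ is $(\kappa',\theta')$-admissible. By induction, $E_p$ is admissible.
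\end{proof}

\section{Sets with a solvable symmetry group}

We first apply Theorem~\ref{thm:criterion} to a solvable group that need not be transitive.

\begin{proposition}\label{prop:orbits}
Let $A$ be a finite spherical set with $\rho(A)<\diam(A)/\sqrt2$, and let $G$ be a solvable group of isometries of $A$. For every $b>\rho(A)$ there is $c>0$ such that, for every $q$, there is a finite set $R$ on a sphere of radius $b$ with the following properties:
\begin{enumerate}
\item[\textup{(i)}] $\diam(R)=\diam(A)$;
\item[\textup{(ii)}] any two distinct points of $R$ are at distance at least $c$;
\item[\textup{(iii)}] for every $q$-coloring of $R$, there is a distance-preserving map $A\to R$ that sends each $G$-orbit to a monochromatic set.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D:=\diam(A)$ and $\rho:=\rho(A)$, and translate the circumcenter to the origin. Choose $b_0$ with $\rho<b_0<\min\{b,D/\sqrt2\}$, and put
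\[
X:=\Bigl\{b_0^{-1}\Bigl(a,\sqrt{b_0^2-\rho^2}\Bigr):a\in A\Bigr\}.
\]
This set of unit vectors is congruent to $b_0^{-1}A$. Its smallest inner product is $-t$, where
\[
t=\frac{D^2}{2b_0^2}-1.
\]
We have $t>0$ because $b_0<D/\sqrt2$, and $t<1$ because $D\le2\rho<2b_0$. Thus Sections~\ref{sec:basic} and~\ref{sec:criterion} apply to $X$, and we may regard $G$ as a finite solvable group of symmetries of $X$.

Choose a series
\[
\{1\}=G_0\lhd G_1\lhd\dots\lhd G_n=G
\]
with cyclic quotients, and write $G_{i+1}=\langle G_i,\sigma_i\rangle$. The orbit relation of $G_0$ is equality, which is admissible. Since $\sigma_i$ normalizes $G_i$, it permutes the $G_i$-orbits. By Theorem~\ref{thm:criterion} and induction, the orbit relation of every $G_i$ is admissible.

In particular, the orbit relation of $G$ is $(\kappa,\theta)$-admissible for some $\theta<1$ and some $\kappa$ with $b_0/\sqrt\kappa\le b$. Given $q$, take a corresponding host and multiply it by $b_0/\sqrt\kappa$. Every $\kappa$-copy of $X$ becomes a congruent copy of $A$, which proves (iii). By \eqref{eq:host}, all nonzero distances in the scaled host lie between
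\[
c:=b_0\sqrt{2(1-\theta)/\kappa}\qquad\text{and}\qquad D.
\]
The distance $D$ is attained, since the scaled host contains a copy of $A$. Appending one constant coordinate places it on a sphere of radius $b$.
\end{proof}

For transitive sets, the hypothesis on the circumradius holds automatically.

\begin{theorem}\label{thm:main}
Every solvable transitive set $A$ is diameter-Ramsey. More precisely, for every $b>\rho(A)$ there is $c>0$ such that, for every $q$, some finite set $R$ on a sphere of radius $b$ satisfies
\[
R\to(A)_q,\qquad \diam(R)=\diam(A),\qquad \min_{\substack{u,v\in R\\ u\ne v}}\|u-v\|\ge c.
\]
\end{theorem}

\begin{proof}
Translate the centroid of $A$ to the origin. Every isometry of $A$ extends to an isometry of $\aff(A)$ that fixes the centroid. By transitivity, all points of $A$ have the same norm, so the origin is the circumcenter. For $a\in A$, we have
\[
\sum_{a'\in A}\ip a{a'}=0\qquad\text{and}\qquad\ip aa>0.
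\]
Hence $\ip a{a'}<0$ for some $a'\in A$, and $\diam(A)^2>2\rho(A)^2$. Now apply Proposition~\ref{prop:orbits} to a transitive solvable group.
\end{proof}

\begin{remark}
The diameter in Theorem~\ref{thm:main} is clearly optimal. So is the range of $b$: as noted in \cite{Pal}, a copy of $A$ on a sphere of radius $\rho(A)$ about the origin has sum zero, so it is not monochromatic when points are colored by the sign of their first nonzero coordinate.
\end{remark}

A witness for a set is also a witness for each of its subsets. Therefore every subset of a solvable transitive set $Y$ that has the same diameter as $Y$ is diameter-Ramsey.

\begin{corollary}\label{cor:examples}
The following sets are diameter-Ramsey:
\begin{enumerate}
\item[\textup{(i)}] the vertex set of every regular polygon, and of every uniform prism or antiprism in $\mathbb R^3$;
\item[\textup{(ii)}] every set of prime-power size whose isometry group is transitive;
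\item[\textup{(iii)}] the vertex set of every convex regular polytope, with the possible exception of the $120$-cell.
\end{enumerate}
\end{corollary}

\begin{proof}
Each set in (i) has a transitive group of isometries with a cyclic subgroup of index at most $2$. For (ii), recall that if a finite group acts transitively on $p^k$ points, with $p$ prime, then so does each of its Sylow $p$-subgroups.

We turn to (iii). Regular simplices have transitive cyclic groups. The sign changes and cyclic shifts of the coordinates generate a solvable group that is transitive on the cube, on the cross-polytope, and, in dimension three, on the icosahedron.

The vertices of the $24$-cell form the binary tetrahedral group $T$ of unit quaternions. This group is solvable and acts transitively on itself. The vertices of the $600$-cell form the binary icosahedral group, which has order $120$ and contains $T$ and a cyclic subgroup $C$ of order $10$. Since $|T|=24$ and $|T\cap C|\le2$, it equals $TC$. Thus the isometries $x\mapsto\alpha x\beta$, with $\alpha\in T$ and $\beta\in C$, form a transitive solvable group.

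It remains to treat the dodecahedron. Embeddings of this kind into solvable transitive sets were studied by Behague \cite{Behague}; we need one that does not increase the diameter. Normalize the circumradius to $1$, and choose one vertex from each antipodal pair, say $u_1,\dots,u_{10}$. The rotation group is irreducible on $\mathbb R^3$, so $\sum_iu_iu_i^{\mathsf T}=\frac{10}3I$. Hence
\[
x\longmapsto\sqrt{3/10}\,\bigl(\ip x{u_i}\bigr)_{i=1}^{10}
\]
is a linear isometry into $\mathbb R^{10}$. Call two antipodal pairs adjacent if an edge of the dodecahedron joins them. This defines the Petersen graph on $[10]$. For $i\ne j$, the number $|\ip{u_i}{u_j}|$ is $\sqrt5/3$ if $i$ and $j$ are adjacent, and is $1/3$ otherwise.

Identify the vertices of the Petersen graph with the two-element subsets of $\mathbb F_5$, with disjoint subsets adjacent. The solvable group $\mathrm{AGL}(1,5)$ acts transitively on them by graph automorphisms. Therefore the images of all $20$ vertices lie in one orbit of the solvable group generated by these coordinate permutations and all sign changes. This orbit lies on the unit sphere, so it has diameter $2$, as does the dodecahedron.
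\end{proof}

\begin{example}[The regular pentagon]\label{ex:pentagon}
By Corollary~\ref{cor:examples}, the regular pentagon is diameter-Ramsey. Normalize its diameter to $\sqrt2$. We claim that it cannot be realized by unit vectors with nonnegative coordinates. In particular, it is not contained in any product of regular simplices of the same diameter.

Suppose that $x_1,\dots,x_5$ is such a realization, in cyclic order. Nonconsecutive vertices are orthogonal, and
\[
\ip{x_i}{x_{i+1}}=\frac{\sqrt5-1}2>\frac12 .
\]
By orthogonality and nonnegativity, each coordinate is nonzero on at most two of the vertices, and these must be consecutive. Applying $\alpha\beta\le(\alpha^2+\beta^2)/2$ in each coordinate gives
\[
\sum_{i=1}^5\ip{x_i}{x_{i+1}}\le\frac12\sum_{i=1}^5\|x_i\|^2=\frac52,
\]
a contradiction.
\end{example}

\section{An obstruction at the threshold}

Transitive sets satisfy \eqref{eq:CF} strictly. When equality holds, there is a further necessary condition. Its proof refines the radial coloring of Corsten and Frankl \cite{CF} by using a logarithmic scale, as in Rado's theory of partition regularity \cite{Rado}.

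\begin{proposition}\label{prop:obstruction}
Let $A$ be a diameter-Ramsey set with circumcenter $o$ and with $\rho(A)=\diam(A)/\sqrt2$. Then there is a nonconstant affine function $f:\aff(A)\to\mathbb R$ such that
\[
f(A)\subseteq\{0,1\}\qquad\text{and}\qquad f(o)\le0.
\]
\end{proposition}

\begin{proof}
Write $\rho:=\rho(A)$. For an integer $n\ge2$, choose a finite set $R\subset\mathbb R^N$ with $\diam(R)=\diam(A)$ and $R\to(A)_{n^2}$. By Jung's theorem \cite{Jung}, $R$ lies in a closed ball of radius
\[
\diam(R)\sqrt{\frac N{2N+2}}<\rho.
\]
Let $z$ be the center of this ball. Then
\[
\delta(x):=\rho^2-\|x-z\|^2>0\qquad(x\in R).
\]
Color $x\in R$ by $\lfloor n\ln\delta(x)\rfloor$ modulo $n^2$. If $x$ and $y$ have the same color, then $|\ln\delta(x)-\ln\delta(y)|$ is either less than $1/n$ or greater than $n-1/n$.

Take a monochromatic copy of $A$, and extend the congruence to an affine isometric embedding $\varphi:\aff(A)\to\mathbb R^N$. Define an affine function on $\aff(A)$ by
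\[
g(a):=-2\ip{\varphi(a)-\varphi(o)}{\varphi(o)-z}-\|\varphi(o)-z\|^2 .
\]
Then $g(o)\le0$. For $a\in A$, we have $\|\varphi(a)-\varphi(o)\|=\rho$, and hence $g(a)=\delta(\varphi(a))>0$. Put $f_n:=g/\max_Ag$. This affine function satisfies
\[
f_n(o)\le0,\qquad \max_Af_n=1,\qquad f_n(A)\subseteq(0,e^{-n+1/n})\cup(e^{-1/n},1].
\]

An affine function on $\aff(A)$ is determined by its values on $A$, so a subsequence of $(f_n)$ converges to an affine function $f$. It satisfies $f(A)\subseteq\{0,1\}$, $\max_Af=1$, and $f(o)\le0$. In particular, it is nonconstant.
\end{proof}

\begin{corollary}\label{cor:quad}
There is a Ramsey set of four points in the plane that satisfies \eqref{eq:CF} and is not diameter-Ramsey.
\end{corollary}

\begin{proof}
Let $a_j:=(\cos(j\pi/8),\sin(j\pi/8))$, and put
\[
A:=\{a_0,a_1,a_2,a_4\}.
\]
This set is Ramsey, being a subset of a regular $16$-gon. It has circumradius $1$ and diameter $\|a_0-a_4\|=\sqrt2$.

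If $A$ were diameter-Ramsey, then Proposition~\ref{prop:obstruction} would cover it by two parallel lines. Each line meets the circle in at most two points, so $A$ would split into two parallel chords. The chords $a_ia_j$ and $a_ka_l$ are parallel exactly when $i+j\equiv k+l\pmod{16}$. This fails for all three splittings of $\{0,1,2,4\}$ into pairs.
\end{proof}

\section{Final remarks}

For solvable transitive sets, requiring the witness to have the same diameter is no restriction. Corollary~\ref{cor:quad} shows that, for general sets, the Ramsey property and the bound \eqref{eq:CF} together do not imply the diameter-Ramsey property.

We have not classified all diameter-Ramsey sets. Solvability enters through the requirement in Theorem~\ref{thm:criterion} that $\sigma$ preserve the relation already obtained, and our argument does not treat arbitrary transitive sets, although these are Ramsey \cite{OpenAI}. It is natural to ask whether every Ramsey set $A$ with $\rho(A)<\diam(A)/\sqrt2$ is diameter-Ramsey.

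Frankl, Pach, Reiher, and R\"odl \cite{FPRR} also asked whether a set must be diameter-Ramsey if, for every $q$, it has witnesses of diameter arbitrarily close to its own. The quadrilateral in Corollary~\ref{cor:quad} is a candidate for a counterexample, but we have not shown that it has such witnesses.

\end{document}
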